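# Existence of Gibbs perturbed lattices from a one-sided inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coeurjolly and Renaud Chan proved that stationary Gibbs perturbed lattices exist for finite-range interactions when the moves have an exponential moment, and for summable pair interactions when the moves are bounded. We give one short proof for both cases, with no assumption on the law of the moves. The key point is that the Dobrushin–Lanford–Ruelle (DLR) equation only has to be proved as an inequality. In that direction, truncating the partition function produces no error term.

## 1. The theorem

Let $L\subset\mathbb R^d$ be a full-rank lattice with half-open fundamental parallelepiped $D$. Let $Q$ be a probability measure on $\mathbb R^d$, and let $B_r$ be the closed ball of radius $r$ about $0$. We write $\mu[f]=\int f\,d\mu$ and use the conventions $\infty-\infty=0$ and $0/0=0$.

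The Hamiltonian $H$ is a measurable map from finite subsets of $\mathbb R^d$ to $\mathbb R\cup\{\infty\}$. The hypotheses are those of [1].

* **(H1)** There is $\alpha\ge0$ such that $H(\gamma)\ge-\alpha|\gamma|$ for all $\gamma$.
* **(H2)** There are $\varepsilon>0$ and $\beta\ge0$ such that $H(\{i+x_i:i\in\Lambda\})\le\beta|\Lambda|$ whenever $\Lambda\subset L$ is finite and all $|x_i|\le\varepsilon$.
* **(H3)** If $H(\gamma)=\infty$ and $\gamma\subset\gamma'$, then $H(\gamma')=\infty$.
* **(H4)** $H(\gamma+v)=H(\gamma)$ for all $v\in\mathbb R^d$.
* **(H5.1)** There is $R>0$ such that, for every bounded $W$, the function $H_W(\gamma)=H(\gamma)-H(\gamma\setminus W)$ satisfies $H_W(\gamma)=H_W(\gamma\cap(W+B_R))$.
* **(H5.2)** $H(\gamma)=\sum_{\{u,z\}\subset\gamma}\phi(|u-z|)$, where $\phi$ is monotone at infinity and $\int_{s_0}^\infty s^{d-1}\phi(s)\,ds<\infty$ for some $s_0>0$.

A configuration $x\in\Omega=(\mathbb R^d)^L$ places particle $i$ at $i+x_i$. The shifts are $(\theta_vx)_i=x_{i+v}$ for $v\in L$. For finite $\Lambda\subset L$, put
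$$\gamma_\Lambda(x)=\{i+x_i:i\in\Lambda\},\qquad E_\Lambda(x)=H(\gamma_\Lambda(x)).$$

Given a finite $\Delta\subset L$, let $x^y$ be $x$ with its coordinates in $\Delta$ replaced by $y\in(\mathbb R^d)^\Delta$. With $K_m=L\cap[-m,m]^d$, put
$$\langle f\rangle(x)=\int f(x^y)\,Q^{\otimes\Delta}(dy),\qquad w_\Lambda=e^{-(E_\Lambda-E_{\Lambda\setminus\Delta})},\qquad w=\limsup_{m\to\infty}w_{K_m}.$$

A **Gibbs measure** is a shift-invariant probability measure $P$ on $\Omega$ with the following properties for every finite $\Delta$. For $P$-almost every $x$, the sequence $w_{K_m}(x^y)$ converges for all $y$, and $0<\langle w\rangle(x)<\infty$. Moreover, for every event $A$,
$$P(A\mid x_{\Delta^c})=\frac{\langle 1_Aw\rangle}{\langle w\rangle}\qquad P\text{-a.s.}\tag{DLR}$$
This is the definition in [1], with the existence of the local energy and of the normalisation made explicit.

Put $\Gamma(x,u)=\{i+x_i+u:i\in L\}$. A **Gibbs perturbed lattice** is $\Gamma(X,U)$, where the law of $X$ is a Gibbs measure and $U$ is independent of $X$ and uniform on $D$.

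> **Theorem.** Assume (H1)–(H4), and either (H5.1) or (H5.2). Let $Q$ be any probability measure on $\mathbb R^d$.
>
> (a) A Gibbs measure exists, and hence so does a Gibbs perturbed lattice.
>
> (b) Every Gibbs perturbed lattice is a stationary point process. For every $u\in\mathbb R^d$, its law given $U=u$, that is, the law of $\Gamma(X,u)$, is invariant under translations by $L$.

## 2. Previous work and what is new

The main result of Coeurjolly and Renaud Chan [1, Theorem 1] is this theorem with additional hypotheses. Under (H5.1) it requires $\int e^{\kappa|z|}Q(dz)<\infty$ for some $\kappa>0$. Under (H5.2) it requires $Q$ to have bounded support. Its proof also uses $Q(B_\varepsilon)>0$.

That proof [1, Appendices A and B] is the only one I know. It constructs a limit measure from the theory of specific entropy: affinity, the supremum formula and compactness of level sets [6, Chapter 15]. It then verifies (DLR) by two separate chains of two-sided approximations, of seven and five steps.

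The entropy method was used earlier for Gibbs point processes by Dereudre, Drouilhet and Georgii [3] and by Dereudre and Vasseur [5]; see also [2]. Those theorems concern a Poisson reference measure and do not cover this model. The particular difficulty here is that $w$ can depend on infinitely many coordinates even when $H$ has finite range, since a particle can travel arbitrarily far from its site.

The proof below is simpler in three ways.

1. **Only an upper bound is proved.** Restricting the partition function to moves that end in a ball can only increase the ratio in (DLR), so the discarded part is never estimated. Comparing total masses then gives equality, and also gives $0<\langle w\rangle<\infty$.
2. **One inequality replaces both approximation chains.** This is (6) below. It bounds the effect of all distant sites by a bounded function of a single move, so no moment estimate is needed.
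3. **No entropy theory is needed.** One application of Jensen's inequality replaces it. Beyond elementary measure theory, we use only Kolmogorov's extension theorem and limits along an ultrafilter.

The removal of all hypotheses on $Q$ is also new.

Several ingredients are borrowed, and all are proved here. Averaging over translates is standard, and (3) is a form of the usual entropy inequality. Controlling a long-range interaction by its expectation is an idea of [5]. Confining the particles of $\Delta$ and re-indexing sums by stationarity both appear in [1]. The argument for part (b) is essentially that of [1].

## 3. Proof

### Step 1. The limit measure

Let $\nu=Q^{\otimes L}$. For finite $\Lambda\subset L$, define a probability measure on $\Omega$ by
$$\mu_\Lambda=\frac{e^{-E_\Lambda}}{\nu[e^{-E_\Lambda}]}\,\nu .$$
Choose $a\in\mathbb R^d$ with $q=Q(a+B_\varepsilon)>0$. By (H2) and (H4), the denominator is at least $(qe^{-\beta})^{|\Lambda|}$. With (H1), this gives
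$$\mu_\Lambda\le e^{c|\Lambda|}\,\nu,\qquad c=\alpha+\beta-\log q.\tag{1}$$

An *$n$-box* is a translate of $L\cap nD$ by a vector of $L$. It has $n^d$ sites. Let
$$P_n=n^{-d}\sum_{\Lambda\ni0}\mu_\Lambda ,$$
where sums over $\Lambda$ always run over $n$-boxes. By (H4), $\mu_\Lambda[f\circ\theta_v]=\mu_{\Lambda-v}[f]$. Hence, for every site $j$ and every $n$-box $C$,
$$P_n[f]=n^{-d}\sum_{\Lambda\ni j}\mu_\Lambda[f\circ\theta_j]=n^{-d}\sum_{v\in C}\mu_C[f\circ\theta_v].\tag{2}$$

Among the $n$-boxes containing $0$, let $\delta_n(K)$ be the fraction that do not contain a given finite set $K$. Then $\delta_n(K)\to0$.

Fix a free ultrafilter on $\mathbb N$ and write $\operatorname{Lim}_n$ for the limit along it. It is defined on all bounded sequences, is linear and monotone, and extends the ordinary limit. Call a measurable function or an event *local* if it depends on finitely many coordinates.

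**Lemma 1.** *There is a shift-invariant probability measure $P$ with $P[f]=\operatorname{Lim}_nP_n[f]$ for every bounded local $f$. Moreover, $P$-almost surely, $E_K<\infty$ for all finite $K$.*

*Proof.* Let $f$ be bounded and depend only on the coordinates in a $k$-box. Split an $n$-box $C$ into its $k^d$ residue classes $J$ modulo $kL$. Under $\nu$, the terms of $f_J=\sum_{v\in J}f\circ\theta_v$ are i.i.d. So Jensen's inequality and (1) give
$$\mu_C[f_J]\le\log\mu_C[e^{f_J}]\le cn^d+|J|\log\nu[e^f].$$
Summing over $J$ and using (2), we obtain
$$P_n[f]\le ck^d+\log\nu[e^f].\tag{3}$$

The set function $P(A)=\operatorname{Lim}_nP_n(A)$ is finitely additive on local events. Suppose that events $A_l\downarrow\emptyset$ all depend on the same $k$-box. Then (3) with $f=\lambda1_{A_l}$ gives $\lim_lP(A_l)\le ck^d/\lambda$ for every $\lambda>0$. Thus $P$ is countably additive on the events of each box, and Kolmogorov's theorem extends it to a probability measure on $\Omega$. The formula for $P[f]$ follows by uniform approximation with simple functions.

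The first equality in (2) gives $|P_n[f\circ\theta_j]-P_n[f]|\le2\delta_n(\{j\})\|f\|_\infty$, so $P$ is shift-invariant. By (H3), $\mu_\Lambda(E_K=\infty)=0$ whenever $K\subset\Lambda$. Hence $P_n(E_K=\infty)\le\delta_n(K)$, and so $P(E_K=\infty)=0$. ∎

We now fix a finite $\Delta\subset L$ and prove (DLR) for $P$.

### Step 2. The effect of distant sites

This is the only step that uses (H5.1) or (H5.2).

Under (H5.1), put $\psi=0$. Under (H5.2), put $\psi=|\phi|$ and choose $R>0$ so that $\psi$ is finite and nonincreasing on $[R,\infty)$, with $\int_R^\infty s^{d-1}\psi(s)\,ds<\infty$. This is possible because $\phi$ is eventually monotone and of one sign. (The integral in (H5.2) cannot diverge to $-\infty$ at infinity. If $\phi\le0$ on $[R,\infty)$, then (H1) applied to large cubes of $R\mathbb Z^d$ gives $\sum_{v\in R\mathbb Z^d\setminus\{0\}}|\phi(|v|)|\le2\alpha$.)

Fix an integer $r\ge1$ and define
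$$S_r=\{x:\gamma_\Delta(x)\subset B_r\},\qquad g(z)=\begin{cases}1,&|z|\le r+R,\\ |\Delta|\,\psi(|z|-r),&|z|>r+R.\end{cases}$$
By the integral test, $\sum_{j\in L}g(j+z)$ is bounded in $z$. Therefore the functions
$$G_K(z)=\sum_{j\in L\setminus K}g(j+z)$$
are uniformly bounded, and $G_{K_m}\downarrow0$ pointwise.

**Lemma 2.** *Let $\Delta\subset K\subset\Lambda$ be finite, and put $t=\sum_{j\in\Lambda\setminus K}g(j+x_j)$. If $E_{\Lambda\setminus\Delta}(x)<\infty$ and $t<1$, then*
$$e^{-t}w_K(x^y)\le w_\Lambda(x^y)\le e^{t}w_K(x^y)\qquad\text{whenever }x^y\in S_r .$$

*Proof.* Put $\eta=\gamma_\Delta(x^y)$, $\gamma=\gamma_{K\setminus\Delta}(x)$ and $\gamma'=\gamma_{\Lambda\setminus\Delta}(x)$. Then $\eta\subset B_r$ and $\gamma\subset\gamma'$. By (H3), all subsets of $\gamma'$ have finite energy. Since $t<1$, the set $\gamma'\setminus\gamma$ lies outside $B_{r+R}$. Writing $h(\zeta)=H(\eta\cup\zeta)-H(\zeta)$, we have $w_K(x^y)=e^{-h(\gamma)}$ and $w_\Lambda(x^y)=e^{-h(\gamma')}$.

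Under (H5.1), note that $h(\zeta)=H_{B_r}(\eta\cup\zeta)-H_{B_r}(\zeta)$ for $\zeta\subset\gamma'$. This depends on $\zeta$ only through $\zeta\cap B_{r+R}$, so $h(\gamma')=h(\gamma)$.

Under (H5.2),
$$h(\gamma')=h(\gamma)+\sum_{z\in\gamma'\setminus\gamma}\ \sum_{u\in\eta\setminus\gamma}\phi(|u-z|).$$
Since $|u-z|\ge|z|-r>R$, the inner sum is at most $g(z)$ in absolute value. So the double sum lies in $[-t,t]$. ∎

### Step 3. The inequality

Let $A\subset S_r$ be a local event, and let $\Delta\subset K\subset\Lambda$ be finite.

By (H1) and (H3), $w_\Lambda(x^y)$ is bounded in $y$ for each $x$, and $e^{-E_\Lambda}=w_\Lambda e^{-E_{\Lambda\setminus\Delta}}$. The last factor does not depend on $x_\Delta$, so Fubini's theorem gives
$$\mu_\Lambda(A)=\mu_\Lambda[\rho],\qquad \rho=\frac{\langle1_Aw_\Lambda\rangle}{\langle w_\Lambda\rangle}\in[0,1].\tag{4}$$

We compare $\rho$ with a local function that does not depend on $\Lambda$:
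$$F_K=\frac{\langle1_Aw_K\rangle}{\langle1_{S_r}w_K\rangle}\in[0,1].$$
With $t$ as in Lemma 2, we claim that
$$\rho\le F_K+2t\tag{5}$$
wherever $E_{\Lambda\setminus\Delta}<\infty$, and hence $\mu_\Lambda$-almost surely. This is trivial if $\rho=0$ or $t\ge1$. Otherwise, Lemma 2 gives
$$F_K\ \ge\ e^{-2t}\,\frac{\langle1_Aw_\Lambda\rangle}{\langle1_{S_r}w_\Lambda\rangle}\ \ge\ e^{-2t}\rho\ \ge\ \rho-2t .$$

Next we average the error $t$ over the $n$-boxes that contain $0$ and $K$. Exchanging the sums, dropping these two constraints on the box, and using (2), we get
$$n^{-d}\sum_{\Lambda\supset K\cup\{0\}}\ \sum_{j\in\Lambda\setminus K}\mu_\Lambda[g(j+x_j)]
\ \le\ \sum_{j\notin K}n^{-d}\sum_{\Lambda\ni j}\mu_\Lambda[g(j+x_j)]
\ =\ P_n[G_K(x_0)].$$
For the remaining boxes containing $0$, we use $\mu_\Lambda(A)\le1$. Thus (4) and (5) give
$$\boxed{\,P_n(A)\le P_n[F_K]+2P_n[G_K(x_0)]+\delta_n(K).\,}\tag{6}$$

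### Step 4. Passing to the limit

**First let $n\to\infty$.** All functions in (6) are bounded and local. By Lemma 1,
$$P(A)\le P[F_K]+2P[G_K(x_0)].\tag{7}$$

**Next take $K=K_m$ and let $m\to\infty$.** Put $t_m=\sum_{j\notin K_m}g(j+x_j)$. By shift invariance and bounded convergence,
$$P[t_m]=P[G_{K_m}(x_0)]\to0.$$
Since $t_m$ decreases, $t_m\to0$ almost surely.

Fix $x$ such that $t_m\to0$ and all finite-volume energies are finite. By Lemma 1, almost every $x$ qualifies. For large $m$ and all $l\ge m$, Lemma 2 gives
$$e^{-t_m}w_{K_m}\le w_{K_l}\le e^{t_m}w_{K_m}\qquad\text{at every }x^y\in S_r .$$
At each such point, the sequence $w_{K_l}$ is therefore eventually zero or has Cauchy logarithms. So it converges, and its limit $w$ satisfies the same bounds. As $r$ is an arbitrary positive integer, almost surely $w_{K_l}(x^y)$ converges for every $y$.

Integrating the bounds in $y$ shows that $\langle1_{S_r}w\rangle<\infty$. It also shows that $F_{K_m}$ is within a factor $e^{\pm2t_m}$ of $\langle1_Aw\rangle/\langle1_{S_r}w\rangle$; the two denominators vanish together. Bounded convergence in (7) now yields
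$$P(A)\le P\left[\frac{\langle1_Aw\rangle}{\langle1_{S_r}w\rangle}\right].\tag{8}$$

**Finally let $r\to\infty$, with $A$ fixed.** This is allowed because the sets $S_r$ increase. The numerator in (8) is almost surely finite, and the denominator increases to $\langle w\rangle$. By bounded convergence,
$$P(A)\le P'(A),\qquad\text{where}\quad P'(A):=\int_{\{0<\langle w\rangle<\infty\}}\frac{\langle1_Aw\rangle}{\langle w\rangle}\,dP .\tag{9}$$

The formula for $P'$ defines a measure on $\Omega$ of total mass $P(0<\langle w\rangle<\infty)\le1$. Since $S_r\uparrow\Omega$, applying (9) to $A\cap S_r$ extends it to every local event $A$. Then
$$1=P(A)+P(A^c)\le P'(A)+P'(A^c)\le1 ,$$
so equality holds throughout. Hence $0<\langle w\rangle<\infty$ almost surely, and $P=P'$ on local events, and therefore on all events.

If $A$ is any event and the event $T$ depends only on $x_{\Delta^c}$, then
$$P(A\cap T)=P'(A\cap T)=P\left[1_T\frac{\langle1_Aw\rangle}{\langle w\rangle}\right].$$
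This is (DLR), and part (a) is proved.

### Step 5. Stationarity

Let $X$ have any shift-invariant law. For every $s>0$,
$$\mathbb E\,\#\{j:j+X_j\in B_s\}=\mathbb E\,\#\{j:j+X_0\in B_s\}\le\sup_z\#\big(L\cap(z+B_s)\big)<\infty .$$
So almost surely $\Gamma(X,u)$ is locally finite for all $u$. Let $\Pi_u$ be its law.

For $v\in L$ we have $\Gamma(X,u)+v=\Gamma(\theta_{-v}X,u)$. Hence $\Pi_u$ is invariant under translations by $L$, or equivalently $u\mapsto\Pi_u$ is $L$-periodic. For any $z\in\mathbb R^d$, the law of $\Gamma(X,U)+z$ is therefore
$$\frac1{|D|}\int_D\Pi_{u+z}\,du=\frac1{|D|}\int_D\Pi_u\,du ,$$
which is the law of $\Gamma(X,U)$. This proves part (b). ∎

## 4. A remark on hyperuniformity

The shorter construction retains the moment bound that [1] obtains from specific entropy. Apply (3) with $k=1$ and $f=\min(\kappa|x_0|^d,M)$, where $\kappa>0$. Taking $\operatorname{Lim}_n$ and then letting $M\to\infty$ gives
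$$\kappa\,P[|x_0|^d]\le c+\log\int e^{\kappa|z|^d}\,Q(dz).$$

For $d\le2$, [4, Theorem 1] states that $\Gamma(X,U)$, with points counted with multiplicity, is hyperuniform whenever $X$ is shift-invariant and $\mathbb E|X_0|^d<\infty$. So in these dimensions the process constructed here is hyperuniform whenever the integral above is finite for some $\kappa$. This includes the Lennard-Jones interaction with Gaussian moves, which the existence theorem of [1] does not cover.
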